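\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{thm}

\def\a{\mathfrak{a}}
\def\C{\mathbb{C}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\f{\mathfrak{f}}
\def\H{\operatorname{H}}
\def\height{\operatorname{ht}}
\def\Hom{\operatorname{Hom}}
\def\im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\LL{\mathcal{L}}
\def\m{\mathfrak{m}}
\def\Mat{\operatorname{Mat}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\PP{\mathbb{P}}
\def\q{\mathfrak{q}}
\def\r{\mathfrak{r}}
\def\sEnd{\operatorname{\underline{End}}}
\def\T{\operatorname{T}}
\def\Tor{\operatorname{Tor}}
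\def\tTor{\operatorname{\widehat{Tor}}}
\def\tr{\operatorname{tr}}
\def\Z{\mathbb{Z}}

\begin{document}
\allowdisplaybreaks
\title{Complete intersection curves whose modules are Tor-rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a $1$-dimensional local complete intersection domain which contains a field or is unramified.
Huneke and Wiegand proved that the vanishing of one Tor over $R$ forces the vanishing of all higher ones if $R$ is a hypersurface.
This paper proves the same in codimension two, for all finitely generated modules.
It follows that a nonzero tensor product is torsion-free if and only if the factors are torsion-free and Tor-independent, which answers a question of Celikbas and Wiegand for these rings.
We also show that the torsion of $I\otimes_RI^*$ is at least as long as $R/\tr I$ for each nonzero ideal $I$, and that no inequality of this kind holds in codimension three.
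\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the rigidity of Tor over local rings of dimension one, and with its relation to trace ideals.
A module $M$ is called {\em Tor-rigid} if, for all modules $N$ and integers $i>0$, the vanishing of $\Tor_i(M,N)$ implies that of $\Tor_j(M,N)$ for all $j\ge i$.
Auslander \cite{Au} and Lichtenbaum \cite{Li} prove that every module over a regular local ring is Tor-rigid.
Huneke and Wiegand \cite{HW} establish rigidity over $1$-dimensional hypersurface domains and deduce from it their theorem on tensor products.
They conjecture that one consequence survives over every $1$-dimensional Gorenstein local domain: if $M$ and $M\otimes M^*$ are torsion-free, then $M$ is free.
Lindo \cite{L} verifies this for modules isomorphic to trace ideals, which motivates the classification by Kobayashi and Takahashi \cite{KT} of the local rings whose ideals are isomorphic to trace ideals.
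In dimension one that classification yields only hypersurfaces, and complete intersections of codimension at least two are singled out there as an open case.

The conjecture has recently been disproved by Pham \cite{Ph} and by Christensen, Gerko and Iyengar \cite{CGI}, over rings that are not complete intersections.
On the positive side, \cite{CGI} proves it for ideals of equicharacteristic complete intersections of codimension two, extending a result of Huneke, Iyengar and Wiegand \cite{HIW}.
The main purpose of the present paper is to obtain, in codimension two, the rigidity theorem that lies behind the conjecture.
In this codimension three consecutive vanishing Tors force all higher ones to vanish \cite{Mu}, and two suffice if one of the modules has finite length \cite[Theorem 1.9]{HJW}.
We show that in dimension one a single Tor suffices.
We call a local ring $(R,\m)$ {\em unramified} if it contains a field, or if its residue characteristic is a non-zerodivisor outside $\m^2$.

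\begin{thm}\label{A}
Let $R$ be an unramified $1$-dimensional local complete intersection domain of codimension at most $2$.
Let $M$ and $N$ be finitely generated $R$-modules.
\begin{enumerate}[\rm(1)]
\item
If $\Tor_i^R(M,N)=0$ for some $i>0$, then $\Tor_j^R(M,N)=0$ for all $j\ge i$.
\item
The lengths of the modules $\Tor_i^R(M,N)$ are eventually constant or eventually strictly increasing.
\item
Suppose $M,N\ne0$.
Then $M\otimes_RN$ is torsion-free if and only if $M,N$ are torsion-free and $\Tor_i^R(M,N)=0$ for all $i>0$.
\end{enumerate}
\end{thm}

Assertion (3) answers a question of Celikbas and Wiegand \cite[Question 2.10]{CW} for these rings.
It cannot be improved to the freeness of one of the factors, as an example over $k[\![t^4,t^5,t^6]\!]$ shows \cite[4.3]{HW}.

Next we turn to the torsion submodule $\T(M\otimes_RM^*)$.
We bound it from below in terms of the stable endomorphism ring $\sEnd_RM$ and the trace ideal $\tr M$.
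The conjecture of Huneke and Wiegand for these rings is the case where the torsion is zero.

\begin{thm}\label{B}
Let $R$ be an unramified $1$-dimensional local complete intersection of codimension at most $2$.
Let $M$ be a torsion-free $R$-module of rank $r$.
Then
$$
2\,\ell(\T(M\otimes_RM^*))\ge\ell(\sEnd_RM).
$$
If $r$ is a unit of $R$ (e.g. if $M$ is an ideal containing a non-zerodivisor), then $\ell(\T(M\otimes_RM^*))\ge\ell(R/\tr M)$.
\end{thm}

This inequality is strong enough to give a freeness criterion one codimension higher.

\begin{cor}\label{C}
Let $A$ be an artinian local complete intersection of codimension at most $3$ containing a field.
Then every finitely generated $A$-module $N$ with $\Ext_A^1(N,N)=0$ is free.
\end{cor}

Finally, we show that a bound on the codimension is needed.

\begin{thm}\label{D}
\begin{enumerate}[\rm(1)]
\item
For each integer $a\ge2$ there exist a $1$-dimensional local complete intersection domain $R$ of codimension $3$ containing $\C$ and a trace ideal $I$ of $R$ such that
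$$
\ell(\T(I\otimes_RI^*))=2a(2a-1),\qquad\ell(R/\tr I)=a^3.
$$
\item
Over some $1$-dimensional reduced local complete intersection of codimension $7$ containing $\C$, there is a module that has a rank and is not Tor-rigid.
\end{enumerate}
\end{thm}

The conjecture of Huneke and Wiegand itself is not settled here for complete intersections of codimension at least three, nor for ramified ones.

Our positive results come from one statement on $2$-dimensional hypersurfaces, Theorem \ref{surface}, which is analogous to the non-negativity of partial Euler characteristics over unramified regular local rings \cite{Li,Ho}.
We regard a $1$-dimensional module as an arc in a scheme of pairs of commuting matrices.
Along this arc, a truncated Euler characteristic is the order of a fractional ideal which has no poles in codimension one, and normality does the rest.
Commuting pairs already appear in \cite{CGI}, through a theorem of Neubauer and Saltman \cite{NS}, and smoothings of ideals are used in \cite{HIW}.
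Our dimension count is modeled on those for nilpotent commuting pairs \cite{Ba} and for compactified Jacobians \cite{AIK}.

The paper is arranged as follows.
Section 2 recalls Tate homology and proves the theorem on hypersurfaces.
Section 3 deduces the results stated above and constructs the examples.

\section{Tate homology and truncated Euler characteristics}

We first fix our notation.

\begin{conv}
Rings are commutative and noetherian, and modules are finitely generated unless they are explicitly constructed otherwise.
For a ring $R$ we set $(-)^*=\Hom_R(-,R)$.
We write $\ell(-)$, $\Omega(-)$ and $\T(-)$ for the length, the first syzygy and the torsion submodule.
The trace ideal $\tr M$ is the image of the evaluation map $M^*\otimes_RM\to R$, and $\sEnd_RM$ is the cokernel of $M^*\otimes_RM\to\End_RM$.
A module is {\em generically free} if it is free at each associated prime of $R$, and it {\em has a rank} if moreover these free modules have the same rank.
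\end{conv}

\begin{dfn}
Let $R$ be a $1$-dimensional Gorenstein local ring, and let $M,N$ be $R$-modules.
Choose an exact complex $T$ of finite free modules which agrees with a free resolution of $M$ in high degrees.
The {\em Tate homology} is $\tTor_i^R(M,N)=\H_i(T\otimes_RN)$, where $i\in\Z$.
\end{dfn}

The following standard facts will be used freely.

\begin{rem}\label{tate}
Let $R$ be a $1$-dimensional Gorenstein local ring.
\begin{enumerate}[(1)]
\item
One has $\tTor_i^R(\Omega M,N)\cong\tTor_{i+1}^R(M,N)\cong\tTor_i^R(M,\Omega N)$.
\item
The natural map $\tTor_i^R(M,N)\to\Tor_i^R(M,N)$ is bijective for $i\ge2$ and injective for $i=1$.
\item
If $M,N$ are torsion-free and generically free, then $\tTor_0^R(M,N)\cong\T(M\otimes_RN)$.
\item
If $M$ is torsion-free and generically free, then $\tTor_{-1}^R(M^*,M)\cong\sEnd_RM$ and $\tTor_{-2}^R(M^*,M)\cong\Ext_R^1(M,M)$.
The latter module has the same length as $\T(M\otimes_RM^*)$.
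\end{enumerate}
\end{rem}

\begin{proof}
(1) is clear.
For (2), choose a morphism from $T$ to a free resolution of $M$ which is bijective in positive degrees.
For (3), note that $\tTor_0^R(M,N)$ is a torsion module and is the kernel of $M\otimes_RN\to T_{-1}\otimes_RN$.
The isomorphisms in (4) follow by dualizing a complete resolution of $M$.
Since $\Tor_1^R(M,M^*)$ has finite length, adjunction gives $\Ext_R^1(M,M)\cong\Ext_R^1(M\otimes_RM^*,R)$, and this is the Matlis dual of $\T(M\otimes_RM^*)$.
\end{proof}

\begin{rem}\label{change}
Let $h$ be a non-zerodivisor of a ring $A$, and let $X,Y$ be modules over $B=A/(h)$, not necessarily finitely generated.
There is an exact sequence
\begin{equation}\label{les}
\cdots\to\Tor_{i+1}^B(X,Y)\xrightarrow{\chi_h}\Tor_{i-1}^B(X,Y)\to\Tor_i^A(X,Y)\to\Tor_i^B(X,Y)\xrightarrow{\chi_h}\cdots,
\end{equation}
natural in $X$, $Y$ and the pair $(A,h)$; see \cite[Lemma 2.1]{HW}.
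Up to sign, $\chi_h$ is the Eisenbud operator \cite{E,AS}.
Suppose that all terms have finite length, and let $t_i$ and $c_i$ be the lengths of $\Tor_i^B(X,Y)$ and $\chi_h(\Tor_{i+1}^B(X,Y))$.
Then $\ell(\Tor_i^A(X,Y))=(t_i-c_i)+(t_{i-1}-c_{i-1})$, and therefore
\begin{equation}\label{sum}
\sum_{j=0}^i(-1)^{i-j}\ell(\Tor_j^A(X,Y))=t_i-c_i.
\end{equation}
\end{rem}

For the rest of this section we work in the following situation.

\begin{setup}\label{setup}
Let $V$ be a complete discrete valuation ring with uniformizer $t$, residue field $k$ and fraction field $K$.
Put $P=V[\![x,y]\!]$.
Let $t,f,g$ be a regular sequence in the maximal ideal of $P$ such that $f\in V[\![x]\!][y]$ is monic in $y$.
Set $S=P/(f)$ and $R=S/(g)$.
Let $L$ be a nonzero torsion-free and generically free $R$-module.
Then $L$ is free over $V$, say of rank $n$.
\end{setup}

We put $L$ into a normal family whose members meet the closed point of $S$ only in codimension two.

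\begin{prop}\label{family}
There exist a complete normal local domain $D$ which is a local $V$-algebra, a local $V$-homomorphism $\gamma:D\to V'$ to a discrete valuation ring finite over $V$, and a free $D$-module $\LL$ of rank $n$ with a $V$-algebra homomorphism $S\to\End_D\LL$, having the following properties.
\begin{enumerate}[\rm(1)]
\item
$\LL\otimes_DV'\cong L\otimes_VV'$ as $S\otimes_VV'$-modules.
\item
If $\delta\in D$ is the determinant of $x$ on $\LL$, then $(t,\delta)$ is a proper ideal of $D$ of height $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X_0,Y_0\in\Mat_n(V)$ represent $x,y$ on $L$; they are nilpotent modulo $t$.
Let $\xi,\eta$ be $n\times n$ matrices of indeterminates, and put $X=X_0+\xi$ and $Y=Y_0+\eta$.
Let $C$ be the quotient of $V[\![\xi,\eta]\!]$ by the entries of $XY-YX$.
Over $C$ the matrix $h(X,Y)$ is defined for each $h\in P$.
Let $\f$ be the ideal generated by the entries of $f(X,Y)$, and set $B=C/\f$.
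Let $\q$ denote the prime ideal generated by the entries of $\xi$ and $\eta$, so that $B/\q B=V$.

(i) We claim that $\height\q B\ge n^2$.

The completion $C'$ of $C_\q$ is a completed local ring of the scheme of commuting pairs over $K$ at a rational point.
This scheme is irreducible of dimension $n^2+n$ by \cite{MT,G}, so $C'$ is equidimensional of that dimension.
We have to show $\dim C'/\f C'\ge n^2$.

The ring $S$ is finite and free over $V[\![s]\!]$ via $s\mapsto g$.
Put $\Sigma=S\otimes_{V[\![s]\!]}K[\![s]\!]$, so that $\Sigma/s\Sigma$ is the artinian ring $R_K=R\otimes_VK$.
As $L$ is generically free, we have $L\otimes_VK\cong\bigoplus_{j=1}^qR_Ke_j$ for some idempotents $e_j$, which we lift to $\Sigma$.
Set $\Lambda=K[\![s_1,\dots,s_q]\!]$ and
$$
\textstyle L'=\bigoplus_{j=1}^q\Sigma e_j\otimes_{K[\![s]\!]}\Lambda,
$$
where $s$ maps to $s_j$ in the $j$th summand.
This is a free $\Lambda$-module with an action of $S$, and it reduces to $L\otimes_VK$ modulo the maximal ideal of $\Lambda$.
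Lift the chosen basis of $L$ to $L'$.
The matrices of $x$ and $y$ then define a local homomorphism $\pi:C'\to\Lambda$.
For each $h\in P$, the matrix $\pi(h(X,Y))$ represents the action of $h$ on $L'$.
Indeed, this holds for $h\in V[x,y]$, we have $P=V[x,y]+(f,g)^i$ for all $i$, and both matrices vanish modulo $(s_1,\dots,s_q)^i$ when $h\in(f,g)^i$.
In particular, $\f C'$ is contained in the prime ideal $\r=\Ker\pi$.

The element $g$ acts on the summands of $L'$ by the distinct scalars $s_j$, and each summand is generated by one element under $P$ and $\Lambda$.
So, over the fraction field of $\Lambda$, there are $h_1,\dots,h_n\in P$ and a vector $v$ such that $h_1v,\dots,h_nv$ form a basis.
As $K$ is infinite, we can take $v\in K^n$.
Then the vectors $h_i(X,Y)v$ form a basis of $(C'_\r)^n$.
Since $f(X,Y)$ commutes with each $h_i(X,Y)$, the ideal $\f C'_\r$ is generated by the $n$ entries of $f(X,Y)v$.
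By Krull's height theorem, $\f C'$ has a minimal prime of height at most $n$.
The claim follows because $C'$ is catenary and equidimensional.

(ii) We claim that $\dim B/(t,\det X)\le n^2-1$.

Take a quotient domain of $B/(t,\det X)$, and let $\lambda_1=0,\lambda_2,\dots,\lambda_e$ be the distinct eigenvalues of $X$ over it.
Adjoining them gives a complete local domain $B'$ of the same dimension.
Its residue field is $k$, and its maximal ideal is generated by the $\lambda_i$ and the entries of $\xi,\eta$.
Let $B_0$ be the image of the homomorphism $k[\![z_2,\dots,z_e]\!]\to B'$ given by $z_i\mapsto\lambda_i$.
Then $\dim B_0\le e-1$.
Evaluating $f(X,Y)=0$ on common eigenvectors of $X$ and $Y$, we see that each eigenvalue of $Y$ is a root of one of the monic polynomials $f(\lambda_i,y)\in B_0[y]$.
Hence all eigenvalues of $X$ and $Y$ lie in the algebraic closure $F$ of the fraction field of $B_0$.

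Consider the $F$-variety of commuting pairs having the same characteristic polynomials as $X$ and $Y$.
The first matrix ranges over finitely many conjugacy classes.
Fix one, and let $z$ be the dimension of its centralizer; the class has dimension $n^2-z$.
The centralizer is the product of $e$ affine spaces, one for each generalized eigenspace.
Each factor contains all scalars, so the elements with eigenvalues in a given finite set form a proper closed subset of it.
Thus our variety has dimension at most $(n^2-z)+(z-e)=n^2-e$.

It follows that the subring $B_1$ of $B'$ generated over $B_0$ by the entries of $X,Y$ has transcendence degree at most $n^2-e$ over $B_0$.
Let $\n$ be the contraction to $B_1$ of the maximal ideal of $B'$.
The dimension inequality \cite[Theorem 15.5]{Mats} gives $\height\n\le(e-1)+(n^2-e)$.
As $B'$ is a quotient of the completion of $(B_1)_\n$, the claim follows.

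(iii) By (i) there is a minimal prime $\p\subseteq\q B$ of $B$ with $\dim B/\p\ge n^2+1$.
Let $D$ be the normalization of $B/\p$, which is local and finite over $B/\p$.
Let $\LL=D^n$, with $h\in P$ acting as $h(X,Y)$.
By (ii) and the catenarity of $D$, property (2) holds.
Choose a prime $\q'$ of $D$ lying over $\q B/\p$, and let $V'$ be the normalization of $D/\q'$.
Then (1) holds as well.
\end{proof}

The next lemma is a form of the first structure theorem of Buchsbaum and Eisenbud \cite{BE}.
Our complex is neither finite nor acyclic, so we include a proof.

\begin{lem}\label{mult}
Let $D$ be a normal local domain, and let $E=(\cdots\xrightarrow{d_2}E_1\xrightarrow{d_1}E_0\xrightarrow{d_0}0)$ be a complex of finite free $D$-modules which is exact at each prime of height at most $1$.
Let $r_i$ be the rank of $d_i$.
Then there are ideals $\a_0=D,\a_1,\a_2,\dots$ such that for all $i\ge0$:
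\begin{enumerate}[\rm(1)]
\item
the minors of $d_{i+1}$ of size $r_{i+1}$ generate $\a_i\a_{i+1}$;
\item
if $\a_i=D$, then $\Ker d_i$ is a direct summand of $E_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $Z_i=\Ker d_i$ has rank $r_{i+1}$.
Let $W_i$ be the set of elements of $\bigwedge^{r_{i+1}}E_i$ that lie in $\bigwedge^{r_{i+1}}Z_i$ over the fraction field of $D$.
We show by induction that $W_i$ is generated by a single element $b_i$ which is unimodular in codimension one.
This is clear for $i=0$.
Given $b_i$, the map $\bigwedge^{r_{i+1}}d_{i+1}$ has image in $W_i$, so it equals $b_i\otimes u$ for some $u\in(\bigwedge^{r_{i+1}}E_{i+1})^*$.
The complex $E$ is split exact in codimension one, and hence $u$ is unimodular there.
Under an isomorphism $(\bigwedge^{r_{i+1}}E_{i+1})^*\cong\bigwedge^{r_{i+2}}E_{i+1}$ given by the exterior product, $u$ corresponds to an element $b_{i+1}\in W_{i+1}$.
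Since $D$ is normal, $b_{i+1}$ generates $W_{i+1}$.

Let $\a_i$ be the ideal generated by the coordinates of $b_i$.
Then (1) holds by construction.
If $\a_i=D$, then the Pl\"ucker vector $b_i$ defines a $D$-valued point of a Grassmannian.
The corresponding direct summand of $E_i$ agrees with $Z_i$ over the fraction field, and so it equals $Z_i$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{surface}
In Setup \ref{setup}, let $U$ be an $S$-module of finite length, and put
$$
\sigma_i=\sum_{j=0}^i(-1)^{i-j}\ell(\Tor_j^S(U,L)).
$$
Then $\sigma_i\ge0$ for all $i\ge0$.
If $\sigma_i=0$ for some $i\ge3$, then $\Tor_j^S(U,L)=0$ for all $j\ge3$.
\end{thm}

\begin{proof}
Take $D,\gamma,\LL,\delta$ as in Proposition \ref{family}.
Let $F$ be the minimal free resolution of $U$ over $S$, and put $E=F\otimes_S\LL$.
This is a complex of finite free $D$-modules.
Its homology $\Tor^S(U,\LL)$ is annihilated by powers of $t$ and $x$.
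By the Cayley--Hamilton theorem, $\delta$ acts on $\LL$ as a multiple of $x$ in $D[x]$, so the homology is annihilated by a power of $\delta$ too.
Thus $E$ is exact in codimension one, and Lemma \ref{mult} applies.

The complex $E\otimes_DV'$ has homology $\Tor^S(U,L)\otimes_VV'$, which has finite length.
Hence $d_j\otimes_DV'$ has rank $r_j$ for all $j$, and $\H_j(E\otimes_DV')$ is the torsion submodule of the cokernel of $d_{j+1}\otimes_DV'$.
Let $v$ be the normalized valuation of $V'$.
Elementary divisors give
$$
v(t)\cdot\ell(\Tor_j^S(U,L))=v(\gamma(\a_j))+v(\gamma(\a_{j+1})).
$$
Taking the alternating sum, we obtain $v(t)\cdot\sigma_i=v(\gamma(\a_{i+1}))\ge0$.

Now suppose $\sigma_i=0$ with $i\ge3$, and put $m=i+1$.
Since $\gamma$ is local, we have $\a_m=D$, so that $Z_m=\Ker d_m$ is a direct summand of $E_m$.
By \cite[Theorem 6.1]{E} we may assume $d_{j+2}=d_j$ for all $j\ge4$.
Hence the complex $\cdots\to E_{m+2}\to E_{m+1}\to Z_m\to0$ is a direct sum of even shifts of the complex of free modules
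$$
G=(0\to E_{m+2}/Z_{m+2}\to E_{m+1}\to Z_m\to0).
$$
We claim that $G$ is exact.
Assume it is not, and let $\p$ be a minimal prime of the support of its homology.
Then $\p$ contains $(t,\delta)$, and $\height\p\le2$ by the new intersection theorem \cite{Ro}.
So $D_\p$ is a Cohen--Macaulay ring of dimension two with system of parameters $t,\delta$.
By the acyclicity lemma, $G_\p$ has homology only at its right end.
Therefore, for $j\gg0$, the module $\Tor_j^S(U,\LL_\p)$ is nonzero exactly when $j\equiv m\pmod 2$.

Apply \eqref{sum} to $P\to S$, measuring lengths over $D_\p$.
As $P$ is regular, $\chi_f$ is bijective in high degrees, and we get
$$
\textstyle\sum_j(-1)^j\ell(\Tor_j^P(U,\LL_\p))\ne0.
$$
This sum is additive in $U$, so it is $\ell(U)$ times the Euler characteristic of the Koszul complex of $t,x,y$ on $\LL_\p$.
However, the Koszul homology of $t,x$ on $\LL_\p$ already has finite length over $D_\p$, so that Euler characteristic is zero.
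This contradiction proves the claim.

Thus $G$ is split exact, and $\Tor_j^S(U,L)=0$ for all $j\ge m$.
Finally, \eqref{les} for $P\to S$ shows that $\chi_f:\Tor_{j+2}^S(U,L)\to\Tor_j^S(U,L)$ is bijective for all $j\ge3$.
\end{proof}

\section{Rigidity of Tor and torsion in tensor products}

We begin by reducing to the situation of the previous section.

\begin{lem}\label{pres}
Let $(R,\m)$ be an unramified $1$-dimensional local complete intersection of codimension at most $2$.
There is a flat local homomorphism $R\to R'$ with $R'/\m R'$ an infinite field such that $R'=V[\![x,y]\!]/J$, where $V$ is a complete discrete valuation ring whose uniformizer $t$ is regular on $R'$, and $J$ is generated by a regular sequence of length two.
For any two generators $f,g$ of $J$, after a linear change of $x,y$ and multiplication of $f,g$ by units, both $(f,g)$ and $(g,f)$ are as in Setup \ref{setup}.
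\end{lem}

\begin{proof}
Let $R'$ be the completion of $R[z]_{\m R[z]}$, and $k$ its residue field.
If $R$ contains a field, choose a non-zerodivisor $t\in\m\setminus\m^2$ and put $V=k[\![t]\!]$.
Otherwise let $V$ be a Cohen ring of $k$, with $t$ the residue characteristic.
In either case $R'/tR'$ has embedding dimension at most two, which gives the presentation.
Since $k$ is infinite, a linear change of $x,y$ makes $f$ and $g$ nonzero modulo $(t,x)$.
Now use Weierstrass preparation.
\end{proof}

Passing from $R$ to $R'$ preserves lengths, ranks and generic freeness, and it commutes with Tor and Tate homology.
The next proposition transfers Theorem \ref{surface} from the surface to the curve.

\begin{prop}\label{curve}
Let $R=P/(f,g)$ be a ring $R'$ as in Lemma \ref{pres}.
Let $U$ be an $R$-module of finite length, and $L$ a nonzero torsion-free and generically free $R$-module.
Put $t_i=\ell(\Tor_i^R(U,L))$, and let $c_i$ be the length of $\chi_g(\Tor_{i+1}^R(U,L))$.
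\begin{enumerate}[\rm(1)]
\item
One has $t_i\ge c_i$ for all $i$.
If equality holds for some $i\ge3$, then $t_2=t_3=t_4=\cdots$.
\item
One has $t_i\le t_{i-1}+t_{i+1}$ for all $i\ge3$.
\item
The sequence $(t_i)$ is eventually constant or eventually strictly increasing.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{sum} for $S=P/(f)\to R$, we have $t_i-c_i=\sigma_i$, which is non-negative by Theorem \ref{surface}.
Suppose that $t_i=c_i$ for some $i\ge3$.
Then $\Tor_j^S(U,L)=0$ for all $j\ge3$.
By \eqref{les} the map $\chi_g:\Tor_{j+1}^R(U,L)\to\Tor_{j-1}^R(U,L)$ is bijective for all $j\ge3$.
Hence $t_{j+1}=t_{j-1}$ for all $j\ge3$, and $t_i=c_i=t_{i-1}$.

(2) The kernel of $\chi_g$ on $\Tor_i^R(U,L)$ is the image of $\Tor_i^S(U,L)$.
The map $\chi_f:\Tor_{i+2}^S(U,L)\to\Tor_i^S(U,L)$ is bijective for $i\ge3$.
By the naturality of \eqref{les} with respect to $P\to P/(g)$, it is compatible with $\chi_f:\Tor_{i+2}^R(U,L)\to\Tor_i^R(U,L)$.
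Thus $\Ker\chi_g\subseteq\im\chi_f$ in $\Tor_i^R(U,L)$.
Applying (1) to both $(f,g)$ and $(g,f)$, we obtain
$$
t_i\le\ell(\chi_f(\Tor_{i+2}^R(U,L)))+\ell(\chi_g(\Tor_i^R(U,L)))\le t_{i+1}+t_{i-1}.
$$

(3) The graded module $\bigoplus_i\Tor_i^R(U,L)$ is artinian over $R[\chi_f,\chi_g]$ by \cite{Gu}.
The residue field being infinite, a general linear form in $\chi_f,\chi_g$ acts surjectively in high degrees.
After a linear change of the generators $f,g$, this form is $\chi_g$; see \cite[\S\S1, 3]{E}.
Then $c_i=t_{i-1}$ for $i\gg0$, and (1) gives the assertion.
\end{proof}

Here is the main result of this paper, in a form that does not require $R$ to be a domain.

\begin{thm}\label{main}
Let $R$ be an unramified $1$-dimensional local complete intersection of codimension at most $2$.
Let $M$ be an $R$-module having a rank, and $N$ a generically free $R$-module.
Put $\tau_i=\ell(\tTor_i^R(M,N))$.
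\begin{enumerate}[\rm(1)]
\item
If $\tau_i=0$ for some $i\in\Z$, then $\tau_j=0$ for all $j\in\Z$.
\item
One has $\tau_i\le\tau_{i-1}+\tau_{i+1}$ for all $i\in\Z$.
\item
As $i\to\infty$, the sequence $(\tau_i)$ is eventually constant or eventually strictly increasing.
\end{enumerate}
\end{thm}

\begin{proof}
We may replace $R$ with the ring $R'$ of Lemma \ref{pres}.
Put $L=\Omega N\oplus R$.
The cokernels in a complete resolution of $M$ are torsion-free and have ranks.
Each of them therefore embeds in a free module with cokernel of finite length.
So by Remark \ref{tate}(1)(2), for each sufficiently large integer $c$ there is a module $U$ of finite length such that
$$
\tTor_j^R(M,N)\cong\Tor_{j+c}^R(U,L)\quad\text{whenever }j+c\ge2.
$$
All three assertions now follow from Proposition \ref{curve}.
For (1), note that $t_i=0$ forces $t_i=c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
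Over a domain every module has a rank.
Assertions (1) and (2) follow from Theorem \ref{main} and Remark \ref{tate}(2).
The ``only if'' part of (3) follows from (1) by Auslander's theorem \cite[Theorem 2.1]{CW}: over a reduced local ring, if $M,N$ are nonzero, $M/\T(M)$ is Tor-rigid and $M\otimes_RN$ is torsion-free, then $M,N$ are torsion-free and Tor-independent.
Conversely, if $M,N$ are torsion-free and Tor-independent, then $\tau_0=0$ by Theorem \ref{main}(1), and Remark \ref{tate}(3) applies.
\end{proof}

Next we apply the inequality of Theorem \ref{main}(2) to a module and its dual.

\begin{proof}[Proof of Theorem \ref{B}]
Consider the pair $(M^*,M)$.
By Remark \ref{tate}(3)(4), both $\tau_0$ and $\tau_{-2}$ are equal to $\ell(\T(M\otimes_RM^*))$, while $\tau_{-1}=\ell(\sEnd_RM)$.
The first assertion is thus Theorem \ref{main}(2).

Suppose that $r$ is a unit.
Let $Q$ be the total quotient ring of $R$, and embed $\End_RM$ in $\End_Q(M\otimes_RQ)$.
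The matrix trace $\End_RM\to Q$ sends the image of $M^*\otimes_RM$ onto $\tr M$.
If $b\in R:_Q\tr M$, then $\varphi(bm)\in R$ for all $\varphi\in M^*$ and $m\in M$, so that $bM\subseteq M^{**}=M$.
Multiplication by $b/r$ is then an endomorphism of $M$ with trace $b$.
Hence $(R:_Q\tr M)/\tr M$ is a subquotient of $\sEnd_RM$.
As $R$ is Gorenstein, this subquotient has length $2\,\ell(R/\tr M)$.
\end{proof}

To pass to artinian rings we translate Theorem \ref{B} into a statement on modules of finite length.

\begin{lem}\label{fl}
Let $R$ be an unramified $1$-dimensional local complete intersection of codimension at most $2$.
Then $\ell(\Ext_R^1(N,N))\ge\ell(\End_RN)$ for every $R$-module $N$ of finite length.
\end{lem}

\begin{proof}
Take an exact sequence $0\to M\to F\to N\to0$ with $F$ free of rank $r$.
It induces exact sequences
\begin{gather*}
0\to\End N\to N^r\to\Hom(M,N)\to\Ext^1(N,N)\to0,\\
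0\to\End M\to\Hom(M,F)\to\Hom(M,N)\to\Ext^1(M,M)\to0,\\
0\to\End F\to\Hom(M,F)\to\Ext^1(N,F)\to0,
\end{gather*}
where $\Ext^1(N,F)$ has length $r\,\ell(N)$.
Let $Q$ be the total quotient ring of $R$.
For lattices $X,Y$ in $\Mat_r(Q)$, put $[X:Y]=\ell(X/X\cap Y)-\ell(Y/X\cap Y)$.
Counting lengths, we get
$$
\ell(\Ext^1(N,N))-\ell(\End N)=\ell(\Ext^1(M,M))-[\End M:\End F].
$$
Let $\Pi$ be the image of $M^*\otimes_RM$ in $\End M$.
With respect to the trace form, $\End F$ is self-dual and $\End M$ is the dual of $\Pi$.
Since $R$ is Gorenstein, we have $[\End M:\End F]=[\End F:\Pi]$, and the sum of these two numbers is $\ell(\sEnd M)$.
So the right-hand side above is $\ell(\Ext^1(M,M))-\frac12\ell(\sEnd M)$.
This is non-negative by Theorem \ref{B} and Remark \ref{tate}(4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Write $A=k[\![t,x,y]\!]/(f_1,f_2,f_3)$, and put $R=k[\![t,x,y]\!]/(f_1,f_2)$.
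The analogue of \eqref{les} for Ext gives an exact sequence
$$
0=\Ext_A^1(N,N)\to\Ext_R^1(N,N)\to\End_AN\xrightarrow{\chi_3}\Ext_A^2(N,N),
$$
where $\chi_i$ is the Eisenbud operator of $f_i$.
Lemma \ref{fl} forces $\chi_3(1_N)=0$.
By symmetry, $\chi_i(1_N)=0$ for $i=1,2,3$.
The operator $\chi_i$ acts on $\Ext_A^*(N,k)$ by composition with $\chi_i(1_N)$, and this module is finitely generated over $k[\chi_1,\chi_2,\chi_3]$; see \cite{AS,Gu}.
Hence $N$ has finite projective dimension, so it is free.
\end{proof}

Our last goal is to construct the examples.
Both come from a ruling of the quadric $xw=yz$, which breaks a complete intersection set of points into pieces with pairwise disjoint linear spans.
Related configurations on this quadric underlie the small components of Hilbert schemes found by Satriano and Staal \cite{SS}.
We work with graded rings; localizing at the irrelevant ideal gives the local statements.

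\begin{proof}[Proof of Theorem \ref{D}{\rm(1)}]
Let $K=\C(\alpha,\beta)$ be a rational function field, and put
$$
R=K[x,y,z,w]/(xw-yz,\ y^a-\alpha z^a,\ x^a-\beta w^a).
$$
The ring $R/(w)$ is artinian, so $R$ is a $1$-dimensional complete intersection and $w$ is a non-zerodivisor.
With $u=y/w$ and $v=z/w$, the degree zero part of $R[w^{-1}]$ is $K[u,v]/(u^a-\alpha v^a,\ \alpha v^{2a}-\beta)$.
This is a field of degree $2a^2$ over $K$, obtained by adjoining an $a$th root of $\alpha$ and a $2a$th root of $\beta/\alpha$.
Hence $R$ is a domain.

As $z=vw$ and $x=vy$, the birational extension $E=R[v]$ is the hypersurface $K(v)[y,w]/(y^a-\alpha v^aw^a)$.
Put $h(s)=1+s+\cdots+s^{a-1}$.
The Hilbert series of $E$ and $R$ over $K$ are $2a\,h(s)/(1-s)$ and $(1+s)h(s)^2/(1-s)$.
Their difference has the value $a^3$ at $s=1$, so $\ell(E/R)=a^3$.
Let $I=R:E$ be the conductor.
Then $R:I=E$, and hence $\tr I=IE=I$ and $\ell(R/I)=a^3$.
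Moreover $I^*\cong E$, and $I\cong\omega_E\cong E$ since $E$ is Gorenstein.

It remains to compute the torsion of $E\otimes_RE$, and for this we may extend $K$ to its algebraic closure.
Then $E$ becomes the product of $2a$ rings $E_c$, indexed by the roots $c$ of $\alpha c^{2a}=\beta$.
Each $E_c$ is a cyclic torsion-free $R$-module annihilated by $z-cw$ and $x-cy$.
Thus $E_c\otimes_RE_c=E_c$ is torsion-free, while $E_c\otimes_RE_{c'}$ is the residue field for $c\ne c'$.
The torsion has length $2a(2a-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}{\rm(2)}]
Let $\rho,\rho':\PP^1\times\PP^1\to\PP^4$ be general morphisms over $\C$ given by forms of bidegree $(1,4)$.
They are finite and birational onto surfaces of degree $8$.
Write $\rho(c,v)=c_1\varphi_1(v)+c_2\varphi_2(v)$, where $\varphi_1,\varphi_2$ are vectors of five binary quartics, and write $\rho'$ similarly.
Moving $\rho'$ by a general element of $\mathrm{PGL}_5$, we may assume by Kleiman's theorem \cite{Kl} that the equation $\rho(c,v)=\rho'(c',v')$ has exactly $64$ solutions, that they have distinct images in $\PP^4$, and that $c_1c_2c_1'c_2'\ne0$ for each of them.
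We may also assume that no two solutions share $v$ or share $v'$.
Indeed, two points on one line of the first surface and two points on the second surface depend on $3+4$ parameters, while matching them imposes $8$ conditions on $\mathrm{PGL}_5$.

Use the coordinates $u_iv_j$ and $u_i'v_j'$, where $1\le i,j\le2$, on the intersection of two quadrics of rank four in $\PP^7$.
Let $\Gamma$ be the subscheme of this intersection defined by the five quartics
$$
u_1^4\varphi_1(v)+u_2^4\varphi_2(v)=u_1'^{\,4}\varphi_1'(v')+u_2'^{\,4}\varphi_2'(v').
$$
Each of the $64$ solutions prescribes $v$, $v'$ and the point $(u_1^4:u_2^4:u_1'^{\,4}:u_2'^{\,4})$.
It thus yields a set $\Gamma_z$ of $4^3=64$ points of $\Gamma$ lying in a linear space $\Lambda_z\cong\PP^3$, where $1\le z\le64$, and there are no other points.
The spaces $\Lambda_z$ are pairwise disjoint.
As $64^2=2^2\cdot4^5$, B\'ezout's theorem shows that $\Gamma$ is a reduced complete intersection.
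Let $R$ be its homogeneous coordinate ring, and let $R_Z$ be that of a subset $Z\subseteq\Gamma$.
Put
$$
\textstyle N=R_{\Gamma_1},\qquad M=N\oplus\bigoplus_{z=2}^{64}\bigoplus_{p\in\Gamma_1}R_{\Gamma_z\cup\{p\}}.
$$
Then $M$ is torsion-free and has rank $64$ at every point of $\Gamma$.
For $z\ne1$ and $p\in\Gamma_1$, the span of $\Lambda_z$ and $p$ meets $\Lambda_1$ only in $p$, so that $R_{\Gamma_z\cup\{p\}}\otimes_RN=R_{\{p\}}$.
Also $N\otimes_RN=N$.
Hence $M\otimes_RN$ is torsion-free, and $\tTor_0^R(M,N)=0$ by Remark \ref{tate}(3).
On the other hand, $\Tor_1^R(M,N)$ contains $\Tor_1^R(N,N)\ne0$.
Let $M'$ be a module with a rank whose second syzygy is $M$ up to free summands.
Then $\Tor_2^R(M',N)=0$ and $\Tor_3^R(M',N)\ne0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIK}
{\sc A. B. Altman; A. Iarrobino; S. L. Kleiman}, Irreducibility of the compactified Jacobian, {\em Real and complex singularities (Oslo, 1976)}, 1--12, Sijthoff and Noordhoff, 1977.
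\bibitem{Au}
{\sc M. Auslander}, Modules over unramified regular local rings, {\em Illinois J. Math.} {\bf 5} (1961), 631--647.
\bibitem{AS}
{\sc L. L. Avramov; L.-C. Sun}, Cohomology operators defined by a deformation, {\em J. Algebra} {\bf 204} (1998), 684--710.
\bibitem{Ba}
{\sc V. Baranovsky}, The variety of pairs of commuting nilpotent matrices is irreducible, {\em Transform. Groups} {\bf 6} (2001), 3--8.
\bibitem{BE}
{\sc D. A. Buchsbaum; D. Eisenbud}, Some structure theorems for finite free resolutions, {\em Adv. Math.} {\bf 12} (1974), 84--139.
\bibitem{CW}
{\sc O. Celikbas; R. Wiegand}, Vanishing of Tor, and why we care about it, {\em J. Pure Appl. Algebra} {\bf 219} (2015), 429--448.
\bibitem{CGI}
{\sc L. W. Christensen; A. Gerko; S. B. Iyengar}, Some non-principal rigid ideals in Gorenstein domains of dimension one, preprint (2026), arXiv:2608.21666.
\bibitem{E}
{\sc D. Eisenbud}, Homological algebra on a complete intersection, with an application to group representations, {\em Trans. Amer. Math. Soc.} {\bf 260} (1980), 35--64.
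\bibitem{G}
{\sc M. Gerstenhaber}, On dominance and varieties of commuting matrices, {\em Ann. of Math. (2)} {\bf 73} (1961), 324--348.
\bibitem{Gu}
{\sc T. H. Gulliksen}, A change of ring theorem with applications to Poincar\'e series and intersection multiplicity, {\em Math. Scand.} {\bf 34} (1974), 167--183.
\bibitem{Ho}
{\sc M. Hochster}, Euler characteristics over unramified regular local rings, {\em Illinois J. Math.} {\bf 28} (1984), 281--285.
\bibitem{HIW}
{\sc C. Huneke; S. B. Iyengar; R. Wiegand}, Rigid ideals in Gorenstein rings of dimension one, {\em Acta Math. Vietnam.} {\bf 44} (2019), 31--49.
\bibitem{HJW}
{\sc C. Huneke; D. A. Jorgensen; R. Wiegand}, Vanishing theorems for complete intersections, {\em J. Algebra} {\bf 238} (2001), 684--702.
\bibitem{HW}
{\sc C. Huneke; R. Wiegand}, Tensor products of modules and the rigidity of Tor, {\em Math. Ann.} {\bf 299} (1994), 449--476.
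\bibitem{Kl}
{\sc S. L. Kleiman}, The transversality of a general translate, {\em Compositio Math.} {\bf 28} (1974), 287--297.
\bibitem{KT}
{\sc T. Kobayashi; R. Takahashi}, Rings whose ideals are isomorphic to trace ideals, {\em Math. Nachr.} {\bf 292} (2019), 2252--2261.
\bibitem{Li}
{\sc S. Lichtenbaum}, On the vanishing of Tor in regular local rings, {\em Illinois J. Math.} {\bf 10} (1966), 220--226.
\bibitem{L}
{\sc H. Lindo}, Trace ideals and centers of endomorphism rings of modules over commutative rings, {\em J. Algebra} {\bf 482} (2017), 102--130.
\bibitem{Mats}
{\sc H. Matsumura}, {\em Commutative ring theory}, Cambridge University Press, 1989.
\bibitem{MT}
{\sc T. S. Motzkin; O. Taussky}, Pairs of matrices with property L. II, {\em Trans. Amer. Math. Soc.} {\bf 80} (1955), 387--401.
\bibitem{Mu}
{\sc M. P. Murthy}, Modules over regular local rings, {\em Illinois J. Math.} {\bf 7} (1963), 558--565.
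\bibitem{NS}
{\sc M. G. Neubauer; D. J. Saltman}, Two-generated commutative subalgebras of $M_n(F)$, {\em J. Algebra} {\bf 164} (1994), 545--562.
\bibitem{Ph}
{\sc S. Pham}, A counterexample to the Huneke--Wiegand conjecture, preprint (2026), arXiv:2609.07615.
\bibitem{Ro}
{\sc P. Roberts}, Le th\'eor\`eme d'intersection, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 304} (1987), 177--180.
\bibitem{SS}
{\sc M. Satriano; A. P. Staal}, Small elementary components of Hilbert schemes of points, {\em Forum Math. Sigma} {\bf 11} (2023).
\end{thebibliography}
\end{document}
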